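\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\BS}{\mathrm{B}\Sigma}
\newcommand{\EA}{\mathrm{I}\Delta_0+\exp}
\newcommand{\Cod}{\mathrm{Cod}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
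\newcommand{\tuple}[1]{\langle#1\rangle}

\title{What does Ramsey's theorem for pairs say about numbers\\ if $\Sigma^0_1$ induction is not assumed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We axiomatize the first-order consequences of Ramsey's Theorem for pairs over the weak base theory $\RCA^*_0$. Ko{\l}odziejczyk, Kowalik and Yokoyama did this for $n$-tuples with $n\ge3$. For pairs, their work and a recent conservation theorem of Hwang leave open what happens in models of $\IS_1+\neg\BS_2$.

We show that a countable model of $\IS_1+\neg\BS_2$ expands to a model of $\RCA^*_0+\RT^2_2$ exactly when all its proper $\Delta_2$-definable cuts satisfy $\RT^2_2$ and it is isomorphic to one of them. The resulting axiomatization consists of $\BS_1+\exp$, one Ramsey-theoretic sentence, and a reflection scheme. We then construct such models, so $\RCA^*_0+\RT^2_2+\IS_1$ does not prove $\BS_2$. This answers two questions of Ko{\l}odziejczyk, Kowalik and Yokoyama.

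Finally, we show that a scheme is unavoidable. Although the first-order consequences of $\RCA^*_0+\RT^2_2$ all follow from $\BS_2$, they have no axiomatization of bounded quantifier complexity.
\end{abstract}

One way to measure a principle of infinite combinatorics is to ask which statements about natural numbers it proves. For Ramsey's Theorem for pairs, $\RT^2_2$, over the usual base theory $\RCA_0$, this question was open for a long time. Hirst \cite{hirst} showed that $\RT^2_2$ implies the collection scheme $\BS_2$. After a series of upper bounds, among them \cite{cjs,py,lpy}, Hwang \cite{hwang} has recently proved that it has no further first-order consequences.

Over the theory $\RCA^*_0$ of Simpson and Smith \cite{ss}, which lacks $\Sigma^0_1$ induction, the picture is different. Ko{\l}odziejczyk, Kowalik and Yokoyama \cite{kky} axiomatized the set $\RR^n$ of first-order consequences of $\RCA^*_0+\RT^n_2$ for each $n\ge3$, and showed that it is not finitely axiomatizable. For $n=2$, they described $\RR^2$ under the assumption $\neg\IS_1$. By Hwang's theorem, $\RR^2$ follows from $\BS_2$. What remains is the case $\IS_1+\neg\BS_2$. For $n\ge3$ this case does not arise, since $\RR^n+\IS_1$ proves $\BS_2$. Question 4 of \cite{kky} asks whether the same holds for pairs. Question 5 asks whether any model of $\IS_1+\neg\BS_2$ expands to a model of $\RCA^*_0+\neg\IS^0_1$.

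In this paper, we settle the remaining case. Since a fixed number of colours does not matter \cite[Lemma 4]{kky}, this completes the axiomatization of the first-order part of $\RCA^*_0+\RT^n_k$ for all $n,k\ge2$.

Section \ref{sec:prelim} lists the results we quote. In Section \ref{sec:cuts}, we show that $\RT^2_2$ passes from a model to all its proper $\Delta^0_2$-definable cuts. For $\Sigma^0_1$-definable cuts this was shown in \cite{kky}. The gain is that a model of $\IS_1+\neg\BS_2$ has a proper $\Delta_2$-cut whose definition needs no set parameters.

In Section \ref{sec:axioms}, we combine this with a self-embedding argument. We characterize the countable models of $\IS_1+\neg\BS_2$ that expand to $\RCA^*_0+\RT^2_2$, and we obtain the axiomatization of $\RR^2$ (Theorem \ref{thm:axioms}).

In Section \ref{sec:models}, we show that such models exist (Theorem \ref{thm:exist}). Thus Question 4 has a negative answer and Question 5 a positive one.

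In Section \ref{sec:complexity}, we refine that construction to prove that $\RR^2$ is not axiomatized by its $\Sigma_m$ part for any $m$ (Theorem \ref{thm:unbounded}). The proof of non-finite axiomatizability for $n\ge3$ rests on the fact that no $\IS_\ell$ proves $\RR^n$. That fact fails for pairs, so a different method is needed.

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{kky}, and refer to \cite{kaye} for models of arithmetic. The theory $\RCA^*_0$ consists of $\Delta^0_1$ comprehension, $\BS^0_1$ and $\exp$, and $\WKL^*_0$ adds Weak K\"onig's Lemma. Formulas in $\Sigma^0_\ell$ may have set parameters, while those in $\Sigma_\ell$ may only have number parameters. The standard numbers are denoted by $\omega$, and $\exp_r$ is the $r$-th iterate of $x\mapsto2^x$.

``Infinite'' means unbounded, and ``$M$-finite'' means coded by an element of $M$. A \emph{cut} is a nonempty initial segment closed under successor. For a proper cut $G$ of $M$, the family $\Cod(M/G)$ consists of the intersections of $M$-finite sets with $G$, and $\SSy(M)=\Cod(M/\omega)$. In a model of $\RCA^*_0$, each infinite set has an increasing enumeration indexed by a $\Sigma^0_1$-definable cut, and each $\Sigma^0_1$-definable cut arises in this way.

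Models of $\IS_1$ satisfy strong $\Sigma_1$ collection and $\Sigma_1$ overspill, and their bounded $\Sigma_1$-definable sets are coded. A cut satisfying $\IS_1$ is closed under the primitive recursive functions and computes them correctly.

\begin{definition}
A proper cut $G$ of $M\models\EA$ \emph{satisfies $\RT^2_2$} if, for every $c\in M\setminus G$, every $M$-finite $2$-colouring of pairs from $[0,c]$ has an $M$-finite homogeneous set $Z$ such that $Z\cap G$ is cofinal in $G$.
\end{definition}

By overspill, this is equivalent to $(G,\Cod(M/G))\models\RT^2_2$ in the sense of \cite{kky}. We will use the following known results.

\begin{fact}[Chong and Mourad \cite{cm}; see {\cite[Lemma 1]{kky}}]\label{f:cm}
In a model of $\RCA^*_0+\BS^0_n$, any two disjoint bounded $\Sigma^0_n$-definable sets are separated by a coded set.
\end{fact}

In particular, let $I$ be a proper cut in $(M,\X)\models\RCA^*_0$, and let $F\colon I\to[0,c]$ have a $\Sigma^0_1$ graph. Then $F$ is the restriction of an $M$-finite sequence: separate the graph from its complement in $I\times[0,c]$.

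\begin{fact}[{\cite[Theorems 3 and 14, Lemma 7]{kky}}]\label{f:kky}
Let $(M,\X)\models\RCA^*_0$.
\begin{enumerate}[(a)]
\item If $I$ is a proper $\Sigma^0_1$-definable cut, then $(M,\X)\models\RT^n_2$ if and only if $(I,\Cod(M/I))\models\RT^n_2$.
\item If there is a proper $\Sigma^0_1$-definable cut, then no injection from $M$ into a bounded subset of $M$ is definable in $M$.
\item If $(M,\X)\models\RT^3_2$ and $M\models\IS_1$, then $M\models\BS_2$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{ss}]\label{f:ss}
If $G$ is a proper cut of $M\models\EA$ closed under exponentiation, then $(G,\Cod(M/G))\models\WKL^*_0$.
\end{fact}

\begin{fact}\label{f:scott}
If $\Sc$ is a countable Scott set, then every consistent computably axiomatized extension of $\IS_1$ has a countable nonstandard model with standard system $\Sc$ (see \cite[Chapters 13 and 15]{kaye}). By the cone avoidance theorems of \cite{js,seetapun}, there is a countable Scott set $\Sc$ with $(\omega,\Sc)\models\RT^2_2$ and $0'\notin\Sc$.
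\end{fact}

\begin{fact}[Hwang \cite{hwang}; see {\cite[Section 1.1]{patey}}]\label{f:hwang}
$\RCA_0+\RT^2_2$ is $\Pi^1_1$-conservative over $\RCA_0+\BS^0_2$.
\end{fact}

Fact \ref{f:hwang} is used in only one proof, that of Theorem \ref{thm:axioms}, to deal with models of $\BS_2$.

\section{Ramsey on $\Delta^0_2$-definable cuts}\label{sec:cuts}

A $\Delta^0_2$-definable cut is the limit of a computable sequence of guesses. Ramsey's Theorem makes the guesses monotone, and this ties the cut to a $\Sigma^0_1$-definable one.

\begin{theorem}\label{thm:cuts}
Let $(M,\X)\models\RCA^*_0+\RT^2_2$ and let $G$ be a proper $\Delta^0_2$-definable cut. Then:
\begin{enumerate}[(a)]
\item there is an $M$-finite sequence $(y_i)_{i\le b}$ such that one of $\{i\le b:y_i\in G\}$ and $\{i\le b:y_i\notin G\}$ is a $\Sigma^0_1$-definable cut,
\item $G$ satisfies $\RT^2_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
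Let $G$ be defined by $\exists u\,\forall v\,\delta_0(t,u,v)$ and its complement by $\exists u\,\forall v\,\delta_1(t,u,v)$, with $\delta_0,\delta_1$ bounded. Fix $c\notin G$, and for $e<2$ put
\[L_e(u,s)=\{t\le c:\exists u'\le u\ \forall v\le s\ \delta_e(t,u',v)\}.\]
Call $u$ \emph{consistent at $s$} if every element of $L_0(u,s)$ is smaller than every element of $L_1(u,s)$. Whenever $t'\le t\le c$ and $u_0,u_1\le u$, some $v$ falsifies $\delta_0(t,u_0,v)\land\delta_1(t',u_1,v)$. So, by $\BS^0_1$, each $u$ is consistent at all large $s$.

Let $u(s)$ be the largest $u\le s$ consistent at $s$, and let $g(s)=\max L_0(u(s),s)$, with $g(s)=0$ if this is undefined. Then $g\in\X$ and $g\le c$. If $t\in G$ and $t'\in[0,c]\setminus G$, then $t\in L_0(u(s),s)$ and $t'\in L_1(u(s),s)$ for large $s$. Hence
\begin{equation}\label{eq:limit}
\text{if } t\in G \text{ and } t'\notin G, \text{ then } t\le g(s)<t' \text{ for all large } s.
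\end{equation}
In particular, $g$ takes no value infinitely often.

Colour each pair $s<s'$ according to whether $g(s)\le g(s')$, and take an infinite homogeneous set. Keep only those of its elements at which $g$ takes a value not taken at an earlier element. This gives an infinite set $\{a_i:i\in I\}\in\X$, listed in increasing order, on which $g$ is strictly monotone. The $\Sigma^0_1$-definable cut $I$ is proper because $g\le c$. By Fact \ref{f:cm} and overspill, there is a strictly monotone $M$-finite sequence $(y_i)_{i\le b}$ with $b>I$ and $y_i=g(a_i)$ for $i\in I$.

If the sequence is increasing, then by (\ref{eq:limit}) the set $\{y_i:i\in I\}$ is a cofinal subset of $G$, so $I=\{i\le b:y_i\in G\}$. If it is decreasing, then that set is a coinitial subset of $M\setminus G$, so $I=\{i\le b:y_i\notin G\}$. This proves (a).

For (b), let $f$ be an $M$-finite colouring, extended if necessary so that it is defined on all pairs $\{y_i,y_j\}$. By Fact \ref{f:kky}(a), the colouring $\{i,j\}\mapsto f(\{y_i,y_j\})$ has an $M$-finite homogeneous set $H\subseteq[0,b]$ with $H\cap I$ cofinal in $I$. Then $Z=\{y_i:i\in H\}$ is homogeneous for $f$. In the increasing case, $Z\cap G$ is cofinal in $G$.

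In the decreasing case, $Z\setminus G$ is coinitial in $M\setminus G$. Given $t\in G$, let $z$ be the least element of $Z$ above $t$. If $z\notin G$, then $z-1\notin G$, so some element of $Z\setminus G$ lies strictly between $t$ and $z$, which is impossible. Thus $z\in G$, and again $Z\cap G$ is cofinal in $G$.
\end{proof}

To apply the theorem, we need a cut. The next lemma is essentially contained in Slaman's proof that $\Delta_n$ induction implies $\BS_n$ \cite{slaman}. We include the argument because we need an actual cut, and not just a failure of induction.

\begin{lemma}\label{lem:slaman}
Every $M\models\IS_1+\neg\BS_2$ has a proper $\Delta_2$-definable cut.
\end{lemma}

\begin{proof}
There are $a\in M$ and a $\Pi_1$ formula $\pi$ such that the sets
\[X_y=\{x<a:\exists y'\le y\ \pi(x,y')\}\]
are proper subsets of $[0,a)$ with union $[0,a)$. Let $\sigma_y$ list the binary codes of the distinct nonempty sets among $X_0,\dots,X_y$, in increasing order. By $\IS_1$, this is an $M$-finite sequence, and its length is below $a$. The sequences $\sigma_y$ form a chain under extension with no last element.

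The graph of $y\mapsto\sigma_y$ is $\Sigma_2$. Indeed, $\sigma_y$ can be computed from any bound on the least counterexamples to the false statements $\pi(x,y')$ with $x<a$ and $y'\le y$. Such a bound exists, and being one is a $\Pi_1$ property.

View the numbers below $2^{a^2}$ as strings of $a$ digits in base $2^a$, so that their order is the lexicographic one. No such string extends every $\sigma_y$. Otherwise, its longest initial segment that codes a strictly increasing chain of sets would be at least two entries longer than each $\sigma_y$. The last two entries would then both code $[0,a)$.

So each string branches off from the chain either to the left or to the right, and both alternatives are $\Sigma_2$. Let $G$ consist of the strings that branch off to the left. Then $G$ is $\Delta_2$-definable, bounded and closed downwards. The string $\sigma_y$ padded with zeros belongs to $G$ and exceeds every string that branches off to the left of $\sigma_y$. Hence $G$ is nonempty and has no greatest element.
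\end{proof}

\section{Axioms for pairs}\label{sec:axioms}

Every countable nonstandard model of $\IS_1$ is isomorphic to a proper cut of itself \cite{dp}. We need a version in which the cut is controlled by a given $\Sigma^0_1$-definable cut. The proof adapts the back-and-forth method of \cite{kossak} and \cite[Theorem 2.1]{fkwy}.

\begin{lemma}\label{lem:embed}
Let $(M,\X)\models\RCA^*_0$ be countable, let $M\models\IS_1$, and let $I$ be a proper $\Sigma^0_1$-definable cut. Then there is an increasing $M$-finite sequence $(y_i)_{i\le b}$, with $b>I$, such that $M$ is isomorphic to
\[M'=\{x\in M:x\le y_i\text{ for some }i\in I\}.\]
\end{lemma}

\begin{proof}
We define types of finite rank inside $M$. Let $\bar u=(u_0,\dots,u_i)$ be increasing, and let $\bar x$ be a tuple of numbers $\le u_i$. The type $\tp_0(\bar u;\bar x)$ records which of the relations $x_p<x_q$, $x_p+x_q=x_r$ and $x_px_q=x_r$ hold. It also records, for each $p$, the least $j$ with $x_p\le u_j$. Put
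\[\tp_{c+1}(\bar u;\bar x)=\{\tp_c(\bar u;\bar x,x):x\le u_i\}.\]
This function is primitive recursive, and its value has a primitive recursive bound that depends only on $c$, $i$ and the length of $\bar x$.

Write $\bar u_j$ for $(u_0,\dots,u_j)$. Suppose that $\bar u,\bar v$ have the same length, $\tp_c(\bar u;\bar x)=\tp_c(\bar v;\bar x')$, and $\bar x\le u_j$. Then
\begin{equation}\label{eq:restrict}
\bar x'\le v_j\quad\text{and}\quad\tp_c(\bar u_j;\bar x)=\tp_c(\bar v_j;\bar x').
\end{equation}
This follows by $\Pi_1$ induction on $c$, because a type of any rank determines the type of rank $0$.

Take an infinite set $\{a_i:i\in I\}\in\X$, listed in increasing order, and a nonstandard $c$. By Fact \ref{f:cm}, there is an $M$-finite sequence $t$ with $t_i=\tp_c(\bar a_i)$ for $i\in I$. Consider the statement
\[\text{``there is an increasing }(y_0,\dots,y_i)\text{ with }\tp_c(\bar y_j)=t_j\text{ for all }j\le i\text{''.}\]
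It is $\Sigma_1$, with no set parameters, and it holds for all $i\in I$. By $\IS_1$, it holds for some $b>I$. This gives the sequence $(y_i)_{i\le b}$.

We build the isomorphism in $\omega$ steps. After $m$ steps we have $m$-tuples $\bar x$ in $M$ and $\bar x'$ in $M'$, and some $i_0\in I$ with $\bar x\le a_{i_0}$ and $\bar x'\le y_{i_0}$, such that
\begin{equation}\label{eq:bf}
\tp_{c-m}(\bar a_i;\bar x)=\tp_{c-m}(\bar y_i;\bar x')\quad\text{for all }i\in I\text{ with }i\ge i_0.
\end{equation}
This holds for $m=0$. Say that $x\le a_{i_0}$ and $x'\le y_{i_0}$ \emph{match at $i$} if
\[\tp_{c-m-1}(\bar a_i;\bar x,x)=\tp_{c-m-1}(\bar y_i;\bar x',x').\]

Let $x\in M$, and increase $i_0$ so that $x\le a_{i_0}$. By (\ref{eq:bf}) and (\ref{eq:restrict}), for each $i\in I$ with $i\ge i_0$, some $x'\le y_{i_0}$ matches $x$ at all $j\in[i_0,i]$. Suppose that no single $x'$ works for all $i$. Then for each $x'\le y_{i_0}$ there is some $a_j$ such that the match fails at $j$. By $\BS^0_1$, these $a_j$ can be bounded by a single $a_i$ with $i\in I$, a contradiction. So we can add $x$ to the domain and preserve (\ref{eq:bf}). The same argument, with collection applied to the candidates $x\le a_{i_0}$, adds any given $x'\in M'$ to the range.

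Since $M$ is countable, we obtain a bijection from $M$ onto $M'$ that preserves the order and the graphs of addition and multiplication.
\end{proof}

\begin{theorem}\label{thm:expand}
For a countable $M\models\IS_1+\neg\BS_2$, the following are equivalent:
\begin{enumerate}[(a)]
\item $M$ expands to a model of $\RCA^*_0+\RT^2_2$,
\item all proper $\Delta_2$-definable cuts of $M$ satisfy $\RT^2_2$, and $M$ is isomorphic to one of them.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a) and fix a countable expansion. The first half of (b) follows from Theorem \ref{thm:cuts}(b). By Lemma \ref{lem:slaman} and Theorem \ref{thm:cuts}(a), there is a proper cut $I$ that is both $\Sigma^0_1$-definable in the expansion and $\Delta_2$-definable in $M$. Apply Lemma \ref{lem:embed} to $I$. A number $x$ lies in $M'$ exactly when $x\le y_b$ and the least $i$ with $x\le y_i$ belongs to $I$. So $M'$ is a proper $\Delta_2$-definable cut.

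Assume (b), and let $G$ be a proper $\Delta_2$-definable cut isomorphic to $M$. Then $G$ is closed under exponentiation. By Fact \ref{f:ss}, $(G,\Cod(M/G))\models\WKL^*_0+\RT^2_2$, and the isomorphism carries this expansion over to $M$.
\end{proof}

We can now give the axiomatization. The statements below are first-order, since a universal $\Sigma_2$ formula lets us quantify over $\Delta_2$-definable cuts.

\begin{theorem}\label{thm:axioms}
The first-order consequences of $\RCA^*_0+\RT^2_2$ are axiomatized by:
\begin{enumerate}[(i)]
\item $\BS_1+\exp$,
\item the sentence ``every proper $\Delta_2$-definable cut satisfies $\RT^2_2$'',
\item for each first-order sentence $\varphi$, the sentence
\[(\IS_1\land\neg\BS_2\land\varphi)\Rightarrow\text{``$\varphi$ holds in some proper $\Delta_2$-definable cut closed under $\exp$''.}\]
\end{enumerate}
\end{theorem}

\begin{proof}
Every countable model of $\RCA^*_0+\RT^2_2$ satisfies (i). It satisfies (ii) by Theorem \ref{thm:cuts}, and (iii) by Theorem \ref{thm:expand}. So all these sentences belong to $\RR^2$.

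Conversely, let $M$ satisfy (i)--(iii), and let $\psi\in\RR^2$. If $M\models\neg\IS_1$, then $M$ has a proper $\Sigma_1$-definable cut, which satisfies $\RT^2_2$ by (ii). By Fact \ref{f:kky}(a), $M$ with its $\Delta_1$-definable sets is a model of $\RCA^*_0+\RT^2_2$, so $M\models\psi$.

If $M\models\BS_2$, then $M$ with its $\Delta_1$-definable sets is a model of $\RCA_0+\BS^0_2$, so $M\models\psi$ by Fact \ref{f:hwang}.

Finally, let $M\models\IS_1+\neg\BS_2$. If $\psi$ fails in $M$, then by (iii) it fails in a proper $\Delta_2$-definable cut $G$ closed under exponentiation. But $(G,\Cod(M/G))\models\RCA^*_0+\RT^2_2$ by (ii) and Fact \ref{f:ss}, a contradiction.
\end{proof}

\begin{remark}
The scheme (iii) does not mention colourings. Also, part (a) of Theorem \ref{thm:cuts} only needs the ascending-descending sequence principle $\mathrm{ADS}$, applied to the lexicographic order on the pairs $(g(s),s)$. So the same proof axiomatizes the first-order consequences of $\mathrm{ADS}$ and of the chain-antichain principle over $\RCA^*_0$: one just changes the principle named in (ii). The required analogues of Fact \ref{f:kky}(a) and Fact \ref{f:hwang} are proved in \cite{fkk} and \cite{csy}, respectively.
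\end{remark}

\section{Ramsey for pairs without $\Sigma_2$ collection}\label{sec:models}

We now show that the conditions of Theorem \ref{thm:expand} can be met. Fix a countable nonstandard $K\models\IS_1$ whose standard system is not closed under the Turing jump. Fix also a set $W\subseteq\omega$ that is c.e.\ in a member of $\SSy(K)$ but does not belong to $\SSy(K)$. We identify $W$ with its characteristic sequence.

Our models are cuts of $K$ obtained by following $W$ through a $K$-finite tree. The cut will be able to read off $W$, which destroys $\BS_2$. On the other hand, $W$ can be approximated from the left, and this will give a coded cofinal sequence of order type $\omega$.

\begin{definition}\label{def:system}
Let $N$ be a primitive recursive function with positive values. A \emph{system of width $N$} consists of nonstandard $h,a\in K$ with $\exp_h(h)\le a$, a $K$-finite set of sequences of length at most $h$, called \emph{positions}, and a $K$-finite function $u$ on positions, such that:
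\begin{enumerate}[(a)]
\item the empty sequence is a position, and $u(\emptyset)=a$;
\item for $j<h$, the positions of length $j+1$ are the sequences $\nu\cat(i,\ell)$, where $\nu$ is a position of length $j$, $i<2$ and $\ell<N(u(\nu))$;
\item $u(\nu)<u(\mu)$ whenever $\mu$ properly extends $\nu$;
\item $u(\mu)<u(\nu\cat(1,\ell'))$ whenever $\mu$ extends $\nu\cat(0,\ell)$.
\end{enumerate}
We call $i$ a \emph{bit} and $\ell$ a \emph{label}, and we write $\beta(\nu)$ for the string of bits of $\nu$.

A \emph{path} is an external sequence of positions $p=(\nu_j)_{j\in\omega}$ with $\nu_0=\emptyset$ and $\nu_{j+1}=\nu_j\cat(W(j),\ell_j)$. We write $u_j$ for $u(\nu_j)$, and $M_p$ for the proper cut of $K$ in which $(u_j)_{j\in\omega}$ is cofinal.

The system is \emph{good} if, for every path $p$, we have $M_p\models\IS_1+\neg\BS_2$ and the function $j\mapsto(u_j,W(j),\ell_j)$ with domain $\omega$ is definable in $M_p$.
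\end{definition}

In the next proof, a cut learns which branch it is on by counting the subtrees that it has seen completed. The device is akin to Woodin's universal algorithm \cite{woodin}.

\begin{lemma}\label{lem:system}
For every $N$ and every $\Sigma_3$ sentence $\psi$ true in $K$, there is a good system of width $N$ such that $M_p\models\psi$ for every path $p$.
\end{lemma}

\begin{proof}
Write $\psi$ as $\exists x\,\forall y\,\exists z\,\delta(x,y,z)$ with $\delta$ bounded. Let $d$ be a witness for $x$, and fix a nonstandard $a\ge d$. Put $F(v)=2^{v+N(v)}$.

Call $z$ a \emph{witness for} $e=\tuple{\ulcorner\theta\urcorner,x}$ if $\theta$ is a $\Delta_0$ formula and $\theta(x,z)$ holds according to the usual $\Delta_1$ truth definition. Let $w(v)$ be the least $w\ge F(v)$ such that every $e\le F(v)$ that has a witness has one below $w$. This exists by $\IS_1$. Define $w_s(v)$ in the same way, but considering only witnesses below $s$. Then $w_s(v)$ is primitive recursive, and $w_s(v)=w(v)$ for $s\ge w(v)$.

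We define \emph{$k$-trees} by recursion on $k$. Sequences are identified with their codes, which exceed their entries. The $0$-tree with root $v$ is $\tuple{v}$. A $k$-tree $T$ with root $v'$ is \emph{admissible for $v$} if
\[v'=w_T(v)\quad\text{and}\quad\forall y\le v\ \exists z<v'\ \delta(d,y,z).\]
Let $T_0(k,v)$ be the least $k$-tree admissible for $v$, and let $T_{r+1}(k,v)$ be the least one whose root exceeds the number $T_r(k,v)$. These may be undefined. The $(k+1)$-tree with root $v$ is
\[\tuple{v,T_0(k,v),\dots,T_{2N(v)-1}(k,v)},\]
provided that all its entries are defined. Whether $T$ is a $(k+1)$-tree depends only on which numbers below $T$ are $k$-trees. So the relations ``$T$ is a $k$-tree'' and $T=T_r(k,v)$ are primitive recursive, with parameter $d$.

We claim that for each $k\in\omega$ and each $v\ge a$, there is a $k$-tree with root $v$. Assume this for $k$, fix $v\ge a$, and let $T^*$ be the $k$-tree with root $w(v)$. We have $w_{T^*}(v)=w(v)$. Also, for $y\le v$ the index of the search for $z$ with $\delta(d,y,z)$ is at most $F(v)$. Thus $T^*$ is admissible for $v$, and $T_0(k,v)$ is defined.

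Suppose that $T_r(k,v)$ is defined, where $r<2N(v)$. This fact can be written as $\exists z\,\theta(\tuple{k,v,r,d},z)$, for a fixed $\Delta_0$ formula $\theta$ all of whose witnesses are at least $T_r(k,v)$. The corresponding index is polynomially bounded in $v+N(v)$, so it is at most $F(v)$. Therefore $T_r(k,v)<w(v)$, and $T^*$ shows that $T_{r+1}(k,v)$ is defined. By $\Sigma_1$ induction on $r$, the $(k+1)$-tree with root $v$ exists. This proves the claim.

By $\Sigma_1$ overspill, there is a nonstandard $h$ with $\exp_h(h)\le a$ for which the $h$-tree $T^\emptyset$ with root $a$ exists. Given $T^\nu$, let $u(\nu)$ be its root, and put
\[T^{\nu\cat(i,\ell)}=T_{iN(u(\nu))+\ell}\bigl(h-|\nu|-1,\,u(\nu)\bigr).\]
This defines a system. Condition (d) holds because $u(\mu)<T^{\nu\cat(0,\ell)}<u(\nu\cat(1,\ell'))$.

Let $p$ be a path and $M=M_p$. Since $u_{j+1}\ge F(u_j)$, we have $M\models\EA$, and admissibility gives $M\models\psi$. The number $T=T^{\nu_{j+1}}$ lies above $M$, and $u_{j+1}=w_T(u_j)$. So every $e\le F(u_j)$ with a witness in $M$ has one below $u_{j+1}$. It follows that $M$ satisfies strong $\Sigma_1$ collection, hence $\IS_1$, and that $u_{j+1}=w(u_j)$ holds in $M$.

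The relation $v'=w(v)$ is expressed by the $\Pi_1$ formula $\forall s\ge v'\ (w_s(v)=v')$. In $M$, no sequence of iterates of $w$ starting at $a$ has nonstandard length, because $(u_j)_{j\in\omega}$ is cofinal. Thus $j\mapsto u_j$, with domain $\omega$, is $\Sigma_2$-definable in $M$.

Next, $W(j)N(u_j)+\ell_j$ is the number of $r$ for which $T_r(h-j-1,u_j)$ is defined and smaller than $u_{j+1}$. This number is primitive recursive in $d,h,j,u_j,u_{j+1}$. So $j\mapsto(u_j,W(j),\ell_j)$ is $\Sigma_2$-definable in $M$, and so are $W$ and $\omega\setminus W$. Since $W\notin\SSy(K)=\SSy(M)$, Fact \ref{f:cm} shows that $M\models\neg\BS_2$.
\end{proof}

\begin{lemma}\label{lem:zero}
In a good system, let $p$ be the path all of whose labels are $0$. Then $(M_p,\Cod(K/M_p))$ is a model of $\WKL^*_0$ in which $\omega$ is $\Sigma^0_1$-definable. It satisfies $\RT^2_2$ if $(\omega,\SSy(K))$ does.
\end{lemma}

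\begin{proof}
The structure satisfies $\WKL^*_0$ by Fact \ref{f:ss}. For a bit string $\beta$ of length at most $h$, let $u[\beta]$ be the value of $u$ at the position with bits $\beta$ and all labels $0$.

Fix an enumeration $(W_s)_{s\in\omega}$ of $W$ that belongs to $\SSy(K)$. There is a $K$-finite sequence $(\beta_s)_{s\le h}$ of strings of length at most $h$ with $\beta_s=W_s\res s$ for standard $s$. Put
\[y_s=s+\max_{s'\le s}u[\beta_{s'}].\]
For standard $s$, either $\beta_s$ is an initial segment of $W$, or it first differs from $W$ by having $0$ in place of $1$. In both cases $u[\beta_s]\in M_p$, in the second by Definition \ref{def:system}(d). Moreover, each $W\res j$ is an initial segment of $\beta_s$ for some standard $s$.

So $(y_s)_{s\le h}$ is increasing, and its terms with standard index form a cofinal subset of $M_p$. That subset belongs to $\Cod(K/M_p)$ and has order type $\omega$, so $\omega$ is $\Sigma^0_1$-definable. The last assertion follows from Fact \ref{f:kky}(a).
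\end{proof}

\begin{theorem}\label{thm:exist}
\begin{enumerate}[(a)]
\item The theory $\WKL^*_0+\RT^2_2+\IS_1+\neg\BS_2$ is $\Pi_3$-conservative over $\IS_1$. In particular, $\RCA^*_0+\RT^2_2+\IS_1$ does not prove $\BS_2$.
\item Let $\Sc$ be a countable Scott set. There is a model of $\RCA^*_0+\IS_1+\neg\BS_2$ with standard system $\Sc$ in which $\omega$ is $\Sigma^0_1$-definable if and only if $\Sc$ is not closed under the Turing jump.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), let $\psi$ be a $\Sigma_3$ sentence consistent with $\IS_1$. By Fact \ref{f:scott}, we can choose $K\models\IS_1+\psi$ so that $(\omega,\SSy(K))\models\RT^2_2$ and $0'\notin\SSy(K)$. Lemmas \ref{lem:system} and \ref{lem:zero}, with $W=0'$, give a model of the theory in which $\psi$ holds.

In (b), the ``if'' direction follows from the same two lemmas, applied to any countable $K\models\IS_1$ with standard system $\Sc$. The other direction was noted in \cite{kky}. If $\Sc$ is closed under the jump, then $(\omega,\Sc)\models\RT^3_2$, and parts (a) and (c) of Fact \ref{f:kky} rule out such a model.
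\end{proof}

In part (a), $\Pi_3$ cannot be replaced by $\Pi_4$, because $\RR^2$ contains a $\Pi_4$ sentence unprovable in $\IS_1$ \cite[Corollary 16]{kky}.

\section{Complexity of the axioms}\label{sec:complexity}

So far the labels have played no role. We now use them to show that a scheme of unbounded complexity, such as (iii) in Theorem \ref{thm:axioms}, is needed. In this section $K\models\mathrm{PA}$ is countable, $(\omega,\SSy(K))\models\RT^2_2$, and $W=0'\notin\SSy(K)$.

We want a good system in which the $\Sigma_m$ theory of $M_p$ does not depend on $p$. Thinning out a system by the pigeonhole principle removes the dependence, but the cut may then be unable to tell which of the surviving branches it lies on. To keep the new labels definable, we store each of them in a relation between two old labels, one attached to the bit $0$ and one to the bit $1$. A similar use of two shares is known in cryptography as leakage-resilient storage \cite{ddv}.

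\begin{lemma}\label{lem:thin}
For every positive primitive recursive $N'$ there is a positive primitive recursive $N$ with the following property. Let $\U$ be a good system of width $N$, and let $c(\nu,x)\le a$ be a $K$-finite function defined for all positions $\nu$ and all $x\le u(\nu)$. Then there are a good system $\U'$ of width $N'$, with the same $h$ and $a$, and a $K$-finite map $\iota$ from positions of $\U'$ to positions of $\U$, such that:
\begin{enumerate}[(a)]
\item $\iota$ preserves extension and strings of bits, and $u'=u\circ\iota$;
\item if $\mu$ extends $\nu$ in $\U'$ and $x\le u'(\nu)$, then $c(\iota(\mu),x)$ depends only on $\nu$, $x$ and $\beta(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Parameters.} Let $S,E\ge1$ and $Q=3SE^2$. There is a function $R\colon[0,Q)^2\to[0,S)$ that takes every value on $V_0\times V_1$ whenever $|V_0|,|V_1|\ge Q/E$. Indeed, a random function misses a given value on a given such rectangle with probability at most $(1-1/S)^{Q^2/E^2}\le e^{-3Q}$, and there are at most $S\cdot4^Q<e^{3Q}$ cases to consider.

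Put $D(0)=1$. Given $D(v)$, define the following by downward recursion on $j=v,\dots,0$:
\begin{align*}
P(v,j)&=\Bigl((v+1)^{v+1}\prod_{j<j'\le v}Q(v,j')\Bigr)^{2^{v+1}},\\
Q(v,j)&=3N'(v)\bigl(2D(v)P(v,j)\bigr)^2.
\end{align*}
Then put $D(v+1)=2D(v)P(v,0)$. Let $R_{v,j}$ be the first function as above for $S=N'(v)$ and $E=2D(v)P(v,j)$. Finally, let $N(v)$ be the product of all $Q(v',j)$ with $j\le v'\le v$. All these objects are primitive recursive.

Now let $\U$ and $c$ be given. Let $\mu$ be a position of length $j<h$, and write $v_k=u(\mu\res k)$. Then $h\le a\le v_k$ and $\prod_{k\le j}Q(v_k,j)\le N(u(\mu))$. To extend $\mu$, we only use labels below this product. We identify them with tuples of \emph{digits} $(q_0,\dots,q_j)$, where $q_k<Q(v_k,j)$.

Let $\nu$ be a position of length $k$. A \emph{reservoir at $\nu$} is a $K$-finite tree $\T$ of extensions of $\nu$, with root $\nu$, that has the following property. For each $\mu\in\T$ of length below $h$ and each $i<2$, the labels $\ell$ with $\mu\cat(i,\ell)\in\T$ agree in the digits $q_0,\dots,q_{k-1}$, and they form at least a fraction $1/D(u(\nu))$ of all tuples with these digits. The tree of all positions whose labels are tuples of digits is a reservoir at $\emptyset$.

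\emph{Thinning a reservoir.} Let $\T$ be a reservoir at a position $\nu$ of length $k<h$, and let $v=u(\nu)$. We make two passes through $\T$, each from the leaves to the root. When a position is discarded, so are its extensions.

The first pass assigns to each $\mu$ a function $\gamma_\mu$ on the bit strings of length at most $h$ that extend $\beta(\mu)$. Its value at $\beta(\mu)$ is $(c(\mu,x))_{x\le v}$. If $\mu$ is not a leaf, then for each $i<2$ we keep only those successors with bit $i$ that carry one most frequent function, and we let $\gamma_\mu$ extend the two chosen functions. Each set of successors shrinks by a factor of at most $((v+1)^{v+1})^{2^{v+1}}$. Afterwards, every remaining $\mu$ satisfies
\begin{equation}\label{eq:colour}
(c(\mu,x))_{x\le v}=\gamma_\nu(\beta(\mu)).
\end{equation}

The second pass depends on a number $s<N'(v)$. It assigns to each $\mu$ a function $f_\mu$ on the strings of length at most $h$ that properly extend $\beta(\mu)$. The values of $f_\mu$ at strings of length $j'+1$ are below $Q(v,j')$. Leaves get the empty function.

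Let $\mu$ have length $j<h$. For each $i<2$, first keep only those successors with bit $i$ that carry one most frequent function. By the definition of $P$, their labels form at least a fraction
\[\varepsilon=1/\bigl(D(v)P(v,j)\bigr)\]
of the tuples with the given digits $q_0,\dots,q_{k-1}$. Let $V_i$ be the set of those $q$ for which they form at least a fraction $\varepsilon/2$ of the tuples that begin with $q_0,\dots,q_{k-1},q$. By averaging, $|V_i|\ge\varepsilon Q(v,j)/2$. So there are $q^0\in V_0$ and $q^1\in V_1$ with $R_{v,j}(q^0,q^1)=s$. Among the successors with bit $i$, keep only those with $q_k=q^i$. Let $f_\mu$ extend the two chosen functions, and put $f_\mu(\beta(\mu)i)=q^i$.

Call the resulting tree $\T_s$, and write $f=f_\nu$. For every $\mu\in\T_s$ other than $\nu$, the digit $q_k$ of the last label of $\mu$ is $f(\beta(\mu))$. Moreover,
\begin{equation}\label{eq:share}
R_{v,j}\bigl(f(\beta0),f(\beta1)\bigr)=s\quad\text{for every }\beta\supseteq\beta(\nu)\text{ of length }j<h.
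\end{equation}
For each $i<2$, the position $\nu$ has exactly one successor $\nu^{i,s}\in\T_s$ with bit $i$, because all digits of its label are now fixed. In the second pass we always had $\varepsilon/2\ge1/D(v+1)$, and $D(v+1)\le D(u(\nu^{i,s}))$. So the part of $\T_s$ above $\nu^{i,s}$ is a reservoir at $\nu^{i,s}$.

\emph{The new system.} By recursion in $K$, we attach to each position $\nu'$ of $\U'$ a position $\iota(\nu')$ and a reservoir at it, and we put $u'(\nu')=u(\iota(\nu'))$. Start with $\iota(\emptyset)=\emptyset$ and the reservoir described above. If $\iota(\nu')=\nu$, then for $i<2$ and $s<N'(u(\nu))$ let $\iota(\nu'\cat(i,s))=\nu^{i,s}$, with the reservoir just obtained.

Property (a) is clear, and it implies that $\U'$ is a system. Property (b) follows from (\ref{eq:colour}), since the first pass does not depend on $s$.

\emph{Goodness.} Consider a path of $\U'$ with labels $(s_k)_{k\in\omega}$. Its image under $\iota$ is a path of $\U$ with the same values $u_j$ and the same cut $M$. Let $(\ell_j)_{j\in\omega}$ be the labels of the image. Since $\U$ is good, it only remains to define $k\mapsto s_k$ in $M$.

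We claim that $s_k$ is the unique $s$ for which there is an $M$-finite function $f$ such that:
\begin{itemize}
\item $f$ satisfies (\ref{eq:share}), with $v=u_k$ and with $W\res k$ in place of $\beta(\nu)$;
\item for every standard $j\ge k$, the digit $q_k$ of $\ell_j$ is $f(W\res(j+1))$.
\end{itemize}
This suffices, because $\omega$, $W$, $(u_j)$ and $(\ell_j)$ are definable in $M$.

For $s=s_k$, the function built in the second pass has both properties. It belongs to $M$, because its code has a primitive recursive bound in terms of $u_k$.

Suppose that $f$ and $f'$ have these properties for two different values of $s$. By (\ref{eq:share}), for each $\beta\supseteq W\res k$ of length below $h$, at most one $i<2$ satisfies $f(\beta i)=f'(\beta i)$. Start from $W\res k$ and keep appending this $i$ for as long as it exists. Since $f$ and $f'$ agree along $W$, the resulting $K$-finite string extends $W\res j$ for every $j\in\omega$. This contradicts $W\notin\SSy(K)$.
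\end{proof}

\begin{theorem}\label{thm:unbounded}
For every $m\ge1$, there are two models of $\IS_1+\neg\BS_2$ with the same $\Sigma_m$ theory, one of which expands to $\RCA^*_0+\RT^2_2$, while the other has a definable bijection with $\omega$.

Consequently, neither $\RR^2$ nor $\RR^2+\IS_1$ has an axiomatization of bounded quantifier complexity. In particular, neither is finitely axiomatizable.
\end{theorem}

\begin{proof}
Say that a good system \emph{decides} a formula $\varphi(x)$ if there are $r\in\omega$, a $K$-finite function $\theta$ with values below $\exp_r(h)$, and an external set $Z\subseteq K$ such that
\[M_p\models\varphi(x)\iff\theta(\nu_k,x)\in Z\]
for every path $p=(\nu_j)_{j\in\omega}$, every $k\in\omega$ and every $x\le u(\nu_k)$. Every good system decides every $\Delta_0$ formula, and a system that decides $\varphi$ also decides $\neg\varphi$.

Let $N$ and $N'$ be as in Lemma \ref{lem:thin}, and let $\U$ be a good system of width $N$ that decides $\varphi$ by means of $r,\theta,Z$. We show that some good system of width $N'$ decides $\exists y\,\varphi(\tuple{x,y})$. Let $c(\nu,x)$ be the binary code of the set
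\[\{\theta(\nu,\tuple{x,y}):\tuple{x,y}\le u(\nu)\}.\]
Then $c(\nu,x)<\exp_{r+1}(h)\le a$, so the lemma gives $\U'$ and $\iota$. For a path $p=(\nu_j)_{j\in\omega}$ of $\U'$ and $x\le u'(\nu_k)$, we have
\[M_p\models\exists y\,\varphi(\tuple{x,y})\iff c(\iota(\nu_j),x)\cap Z\ne\emptyset\text{ for some standard }j\ge k.\]
Let $\theta'(\nu,x)$ code the function $\beta(\mu)\mapsto c(\iota(\mu),x)$, where $\mu$ ranges over the extensions of $\nu$ in $\U'$. This is well defined by part (b) of the lemma, and it is below $\exp_{r'}(h)$ for some $r'\in\omega$. Let $Z'$ consist of the codes of functions $\gamma$ such that $\gamma(W\res j)$ is defined and meets $Z$ for some $j\in\omega$. Then $r',\theta',Z'$ are as required.

Let $\tau(x)$ be a truth definition for $\Sigma_m$ sentences. Up to equivalence in $\IS_1$, it is obtained from a $\Delta_0$ formula by negations and $m$ operations of the form $\varphi(x)\mapsto\exists y\,\varphi(\tuple{x,y})$. Put $N_m(v)=v+1$, and for $i<m$ let $N_i$ be given by Lemma \ref{lem:thin} for $N'=N_{i+1}$. Lemma \ref{lem:system} provides a good system of width $N_0$. After $m$ steps as above, we have a good system of width $N_m$ that decides $\tau$. Taking $k=0$, we see that all its cuts $M_p$ satisfy the same $\Sigma_m$ sentences.

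Let $p$ be the path with all labels $0$. By Lemma \ref{lem:zero}, $M_p$ expands to a model of $\RCA^*_0+\RT^2_2$.

To define a second path $q$, enumerate $K$ in order type $\omega$. Given $\nu_j$, let $\ell_j$ be the first element in the enumeration that is at most $u(\nu_j)$ and differs from $\ell_0,\dots,\ell_{j-1}$. Every element of $M_q$ is eventually chosen, because only finitely many elements precede it in the enumeration. So $j\mapsto\ell_j$ is a bijection from $\omega$ onto $M_q$. It is definable in $M_q$, because the system is good. This proves the first assertion.

By Lemma \ref{lem:slaman} and Theorem \ref{thm:cuts}(a), every model of $\RCA^*_0+\RT^2_2+\IS_1+\neg\BS_2$ has a proper $\Sigma^0_1$-definable cut. So, by Fact \ref{f:kky}(b), the theory $\RR^2+\IS_1+\neg\BS_2$ proves of each formula that it does not define an injection of the universe into a bounded set, whatever the parameters. Hence $M_q\not\models\RR^2$. But $M_q$ satisfies all $\Sigma_m$ consequences of $\RR^2+\IS_1$, since $M_p$ does.
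\end{proof}

Theorem \ref{thm:unbounded} says nothing about the individual levels of $\RR^2$. The $\Pi_3$ level is $\BS_1+\exp$ \cite[Corollary 16]{kky}, so the first open case is the following.

\begin{question}
Are the $\Pi_4$ consequences of $\RCA^*_0+\RT^2_2$ finitely axiomatizable?
\end{question}

\end{document}
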